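\documentclass[10pt, reqno, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,lmodern}

\title{The associated graded of the test module filtration along an arbitrary ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\gr}{gr}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pH}{{}^p\!H}

\begin{document}
\swapnumbers
\theoremstyle{definition}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
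\newtheorem{Bem}[Le]{Remark}
\newtheorem{Ko}[Le]{Corollary}
\newtheorem{Theo}[Le]{Theorem}
\newtheorem*{TheoB}{Theorem}
\newtheorem{Bsp}[Le]{Example}
\newtheorem{Prop}[Le]{Proposition}

\subjclass[2020]{Primary 13A35; Secondary 14B05, 14F20}

\begin{abstract}
Let $R$ be an $F$-finite ring and $\fa$ any ideal. We show that the associated graded of the test module filtration along $\fa$ extends to a functor $Gr$ from all Cartier crystals on $\Spec R$ to Cartier crystals on the normal cone of $V(\fa)$. It commutes with smooth pullbacks and, in top degree, with proper pushforwards and with restriction to $V(\fa)$. The last two statements fail in lower degrees. This removes the hypotheses on the ring, the ideal and the crystal from a theorem of St\"abler.

We also determine the \'etale meaning of $Gr$. The Verdier specialization of a perverse $\mathbb{F}_p$-sheaf lives in two perverse degrees, and its lower perverse cohomology corresponds to $Gr$. The non-constructible part of the local cohomology along $V(\fa)$ carries a ramification filtration whose graded pieces are the Grothendieck duals of the kernels of $\kappa\colon Gr^{t} \to Gr^{t/p}$.
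\end{abstract}
\maketitle

\section*{Introduction}
Verdier's specialization \cite{Verdier} takes a perverse sheaf on a complex variety to a perverse sheaf on the normal cone of a closed subscheme. It extends the theory of nearby cycles from hypersurfaces to arbitrary ideals. For $\mathcal{D}$-modules it is computed by the associated graded of the $V$-filtration, and this links the multiplier ideals of an arbitrary ideal to monodromy (see \cite{BMS}).

In characteristic $p$ the role of $\mathcal{D}$-modules is played by $\kappa$-crystals, that is, coherent modules $M$ with a map $\kappa\colon F_\ast M \to M$, taken up to nilpotence. They are dual to perverse constructible $\mathbb{F}_p$-sheaves. St\"abler \cite{St1} proposed the test module filtration $\tau(M,\fa^t)$ as their $V$-filtration. His main theorem concerns a ring $R$ essentially of finite type over an $F$-finite field, a principal ideal $\fa = (f)$, and $F$-regular crystals on which $f$ is a regular element. It says that the associated graded is a functor on such crystals, that this functor commutes with \'etale pullbacks and finite pushforwards, and that it equals $i^![1]$ on locally constant crystals when $i$ is the inclusion of a smooth hypersurface in a regular scheme.

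The construction needs $\fa$ to be principal, because the operator on the graded piece $Gr^t$ is $\kappa f^{\lceil t(p-1)\rceil}$. Moreover, nearby cycles of $\mathbb{F}_p$-sheaves are not constructible, so they cannot correspond to $Gr$ literally. The closing remark of \cite{St1} asks how the two are related.

In this article we remove all three hypotheses and answer this question. Instead of putting an operator on each graded piece we keep all degrees together. The map $\kappa$ itself sends $Gr^{pt}$ onto $Gr^t$, so that $Gr M = \bigoplus_t Gr^t M$ is a Cartier module over $\gr_\fa R = \bigoplus_n \fa^n/\fa^{n+1}$. Write $X = \Spec R$ and $Z = V(\fa)$, and let $i\colon Z \to X$ be the inclusion. Let $C = \Spec \gr_\fa R$ be the normal cone, with projection $\pi\colon C \to Z$ and vertex $o\colon Z \to C$.

\begin{TheoB}
Let $R$ be an $F$-finite ring and $\fa = (f_1, \ldots, f_r)$ any ideal.
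\begin{enumerate}[(i)]
\item There is a functor $Gr$ from all $\kappa$-crystals on $X$ to $\kappa$-crystals on $C$, independent of the choice of generators. On $F$-regular non-degenerate modules it is the associated graded of the test module filtration.
\item $Gr$ commutes with essentially smooth pullbacks and with finite pushforwards. More generally, it commutes with $R^d g_\ast$ for every proper morphism $g$ with fibers of dimension at most $d$.
\item For every crystal $M$ one has
\[ R^r i^! M \cong R^r o^! Gr M \cong Gr^r M/\fa\, Gr^{r-1}M. \]
If $R$ and $R/\fa$ are regular, $f_1, \ldots, f_r$ is a regular sequence and $M$ is locally constant, then $Gr M \cong \pi^! i^! M$.
\end{enumerate}
\end{TheoB}
\begin{proof}
Part (i) is Theorem \ref{GrFunctor} together with Proposition \ref{TestComparison}. For (ii) see Proposition \ref{Smooth} and Theorem \ref{Proper}, and for (iii) see Theorem \ref{Restriction} and Proposition \ref{Transversal}.
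\end{proof}

One would like (ii) and (iii) to hold in all cohomological degrees. Both statements are false, already for the constant sheaf on a regular scheme (Examples \ref{Elliptic} and \ref{Counter}). Theorem \ref{Restriction} gives a necessary and sufficient condition for (iii) to hold in all degrees.

Our second result identifies $Gr$ on the \'etale side. We write $\Sol M$ for the perverse sheaf attached to $M$.

\begin{TheoB}
Assume that $R$ contains an algebraically closed field, and let $\cF = \Sol M$. Then the Verdier specialization $\Sp \cF$ along $Z$ lies in perverse degrees $0$ and $1$, and
\[ \pH^0(\Sp \cF) \cong \Sol(Gr M). \]
If $\fa = (f)$ with $f$ regular on $M$, then the tame nearby cycles of $\cF$ lie in perverse degrees $-1$ and $0$, and the lower perverse cohomology corresponds to $\bigoplus_{t \in (0,1] \cap \ZZ_{(p)}} Gr^t M$.
\end{TheoB}
\begin{proof}
These are Theorems \ref{Specialization} and \ref{Tame}.
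\end{proof}

Here $\Sp$ is formed with the full nearby cycles functor. That wild inertia acts trivially on $\pH^0(\Sp\cF)$ is part of the result. The proof rests on the following description of local cohomology, which shows that $Gr$ also governs the non-constructible part. It gives an \'etale meaning to every $F$-jumping number, including those whose denominator is divisible by $p$.

\begin{TheoB}
Let $M$ be $F$-pure and $\cF = \Sol M$. Then $i^! \cF$ lies in perverse degrees $0$ and $1$, and $\pH^0(i^!\cF) = \Sol(Gr^0 M)$. The sheaf $\pH^1(i^!\cF)$ has an exhaustive increasing filtration whose graded piece in degree $t > 0$ is the Grothendieck dual of the coherent module $\ker(\kappa\colon F_\ast Gr^t M \to Gr^{t/p} M)$.
\end{TheoB}
\begin{proof}
This is Theorem \ref{Ramification}.
\end{proof}

For the constant sheaf and a smooth divisor this is the filtration of Artin--Schreier classes by pole order studied by Brylinski \cite{Brylinski} and Kato \cite{Kato}.

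Several parts of \cite{St1} have been extended before. Test modules are functorial and commute with finite pushforwards \cite{BS}, with smooth pullbacks \cite{St2, BS} and with regular pullbacks \cite{CRS}. The corresponding cases of (ii) should be regarded as known on the level of filtrations. For a principal ideal, St\"abler \cite{St3} determined when $\kappa^e f^a$ is nilpotent on $Gr^t$, and his comparison with non-$F$-pure modules underlies the case $r=1$ of (iii). Takeuchi \cite{Takeuchi} defines a filtration along a principal ideal for all $F$-pure modules and proves finiteness and rationality results over $F$-finite fields. Discreteness for test ideals of non-principal ideals in $F$-finite log $\mathbb{Q}$-Gorenstein normal domains is due to Schwede and Tucker \cite{ST}. Quinlan-Gallego \cite{QG} relates the jumping numbers of an ideal to Bernstein--Sato roots. The extended Rees algebra is the standard means of passing from ideals to hypersurfaces, and it is used for test modules of canonical modules in \cite{AS}. The Koszul complexes in Section \ref{SectionRestriction} are modeled on those of Chen and Dirks \cite{CD} in characteristic zero.

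On the \'etale side, Stadnik \cite{Stadnik} compared his $V$-filtration of tame unit $F$-crystals with underived nearby cycles, and Cass \cite{Cass} introduced a constructible nearby cycles functor for perverse $\mathbb{F}_p$-sheaves. A Kashiwara--Malgrange theorem for hypersurfaces, by Kato, Quinlan-Gallego and Takeuchi, is announced in \cite{Takeuchi} and may overlap with Theorem \ref{Tame}.

The paper is organized as follows. Section \ref{SectionCartier} fixes notation and proves a finiteness lemma. In Sections \ref{SectionV} and \ref{SectionGr} we construct the filtration and the functor $Gr$. Sections \ref{SectionFunctorial} and \ref{SectionRestriction} contain parts (ii) and (iii) of the first theorem and the counterexamples. Perverse sheaves enter in Section \ref{SectionPerverse}, and Section \ref{SectionSp} treats specialization and nearby cycles.

\subsection*{Conventions}
The ring $R$ is noetherian, of prime characteristic $p$, and $F$-finite. The notation $X, Z, C, i, \pi, o$ is as above, and $f_1, \ldots, f_r$ with $r \geq 1$ are generators of $\fa$. We put $\fa^n = R$ for $n \leq 0$, and $f_I = \prod_{j \in I} f_j$ for $I \subseteq \{1, \ldots, r\}$. Crystals and sheaves on a closed subscheme are identified with their pushforwards.

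\section{Cartier modules}
\label{SectionCartier}
Our references for this section are \cite{BB1} and \cite{BB2}.

An additive map $\varphi$ of $R$-modules is \emph{$p^{-1}$-linear} if $\varphi(a^p m) = a\varphi(m)$. Such a map takes submodules to submodules, compatibly with localization. A \emph{$\kappa$-module} is a finitely generated module $M$ with a $p^{-1}$-linear endomorphism $\kappa$. It is \emph{$F$-pure} if $\kappa M = M$, and \emph{nilpotent} if $\kappa^e M = 0$ for some $e$. The chain $\kappa^e M$ stabilizes to an $F$-pure submodule $\underline{M}$ (\cite[Proposition 2.14]{BB1}).

A \emph{nil-isomorphism} is a morphism with nilpotent kernel and cokernel. Inverting these gives the abelian category of \emph{$\kappa$-crystals}. A non-zero $F$-pure module is non-zero as a crystal. For modules that are not finitely generated one uses the Serre subcategory of \emph{locally nilpotent} modules, which are the unions of nilpotent submodules.

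The crystal $R^j i^! M$ is the local cohomology $H^j_\fa(M)$ up to local nilpotence (\cite[Section 4.1]{BB2}). It is computed by the cohomological Koszul complex $K(f; M)$, in which the copy of $M$ indexed by $I$ carries the operator $\kappa f_I^{p-1}$. Indeed, for $I \neq \emptyset$ the module $M_{f_I}$ is the colimit of the modules $(M, \kappa f_I^{n(p-1)})$, $n \geq 1$, under multiplication by $f_I$, and the operators kill the kernel and cokernel of each transition map. In particular, if $\fa = (f)$ and $f$ is $M$-regular, then
\begin{equation}\label{divisor}
i^! M = (f^{-1}M/M)[-1].
\end{equation}

The next lemma replaces the degree estimates that are available over a field. Its proof adapts Gabber's argument for the stabilization of $\kappa^e M$ (\cite[Lemma 13.1]{Gabber}).

\begin{Le}
\label{Finite}
Let $E$ be a finitely generated $R$-module with finitely many $p^{-1}$-linear endomorphisms $\varphi_a$. Let $\cS$ be the set of all submodules $\varphi_{a_1} \cdots \varphi_{a_e}(E)$ with $e \geq 0$. If $\cS$ is totally ordered by inclusion, then it is finite.
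\end{Le}
\begin{proof}
Suppose that $\cS$ has only finitely many localizations at a prime $\mathfrak{p}$. Choose a finite set $\cS' \subseteq \cS$ of representatives containing $E$. Each $\varphi_a P$ with $P \in \cS'$ agrees with a member of $\cS'$ at $\mathfrak{p}$, and these finitely many equalities hold on a neighborhood of $\mathfrak{p}$. By induction on $e$, every member of $\cS$ agrees with a member of $\cS'$ on that neighborhood. Thus the set of such primes is open, and by quasi-compactness it suffices to show that it is all of $X$.

Otherwise we localize at a generic point of its complement. Then $(R,\fm)$ is local and $\cS$ is infinite, but $\cS$ has only finitely many restrictions to the punctured spectrum. Write $P \sim Q$ if $P$ and $Q$ have the same restriction, and choose a finite set $\cS' \ni E$ of representatives. There is a power $(c_1, \ldots, c_m)$ of $\fm$ such that $c_l P' \subseteq \varphi_a P$ whenever $P, P' \in \cS'$ and $P' \sim \varphi_a P$. For such $P, P'$ we get
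\[ c_l^2 P' \subseteq c_l \varphi_a(P) = \varphi_a(c_l^p P) \subseteq \varphi_a(c_l^2 P). \]
Put $J = (c_1^2, \ldots, c_m^2)$. By induction on $e$, every $Q \in \cS$ contains $JP$, where $P \in \cS'$ represents $Q$. Also $Q$ is contained in the preimage $P^{sat}$ of $H^0_\fm(E/P)$ in $E$. As $P^{sat}/JP$ has finite length and $\cS$ is a chain, each class is finite. This is a contradiction.
\end{proof}

\section{The $V$-filtration}
\label{SectionV}
We use the axioms of \cite[Section 2]{St1} without continuity in zero and without the injectivity condition. With this change the filtration always exists.

\begin{Def}
\label{DefV}
A \emph{$V$-filtration} of an $F$-pure $\kappa$-module $M$ along $\fa$ is a decreasing family $(V^t)_{t \in \mathbb{R}}$ of submodules such that
\begin{enumerate}[(i)]
\item $V^t = M$ for $t \ll 0$, and for each $t$ one has $V^t = V^{t+\eps}$ for small $\eps > 0$;
\item $\fa V^{t-1} \subseteq V^{t}$, with equality for $t \gg 0$;
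\item $\kappa(V^{pt}) = V^t$.
\end{enumerate}
We call $t$ a \emph{jumping number} if $V^{t-\eps} \neq V^t$ for all $\eps > 0$.
\end{Def}

Let $T = R[s, \fa s^{-1}] \subseteq R[s^{\pm 1}]$ be the extended Rees algebra. It is noetherian and $F$-finite, and $T/sT = \gr_\fa R$.

\begin{Theo}
\label{Existence}
Every $F$-pure $\kappa$-module $M$ has a unique $V$-filtration along $\fa$, namely
\begin{equation}\label{formula}
V^t M = \sum_{n, e \geq 0,\ n > tp^e} \kappa^e(\fa^n M).
\end{equation}
One has $V^t = M$ for $t < 0$ and $V^t = \fa V^{t-1}$ for $t \geq r$. There is an integer $N \geq 1$ such that all jumping numbers lie in $\frac{1}{N}\ZZ$.
\end{Theo}
\begin{proof}
Let $V$ and $W$ be two $V$-filtrations. By (i) and (ii) both are within a bounded shift of the $\fa$-adic filtration. So there is $c > 0$ with $W^{t+c} \subseteq V^t$ for all $t$. Applying $\kappa^e$ gives $W^{t + c/p^e} \subseteq V^t$ for all $t$ and $e$, whence $W^t \subseteq V^t$. Uniqueness follows by symmetry.

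Now define $V^t$ by \eqref{formula}. It is the union of the $V^{t+\eps}$, so (i) holds because $M$ is noetherian. By $F$-purity
\begin{equation}\label{increase}
\kappa^e(\fa^n M) = \kappa^{e+1}((\fa^n)^{[p]}M) \subseteq \kappa^{e+1}(\fa^{pn}M).
\end{equation}
Hence the terms with $e = 0$ may be omitted from \eqref{formula}, which gives (iii). We have $\fa\, \kappa^e(\fa^n M) = \kappa^e(\fa^{[p^e]}\fa^n M)$, and $\fa^n = \fa^{[p^e]}\fa^{n - p^e}$ for $n > rp^e$. This gives (ii), with equality for $t \geq r$.

For the last claim consider the finitely generated $T$-modules
\[ \mathbf{V}^t = \bigoplus_{n \in \ZZ} V^{t+n} s^{-n} \subseteq M[s^{\pm 1}]. \]
Define a $p^{-1}$-linear map by $\tilde\kappa(m s^j) = \kappa(m)s^{j/p}$ if $p \mid j$, and $\tilde\kappa(m s^j) = 0$ otherwise. Then $s\mathbf{V}^t = \mathbf{V}^{t+1}$ and $\tilde\kappa \mathbf{V}^t = \mathbf{V}^{t/p}$. The maps $\varphi_a = \tilde\kappa s^a$, $0 \leq a < p$, therefore preserve $\mathbf{V}^0$. Their iterated images are the $\mathbf{V}^t$ with $t \in \ZZ[1/p] \cap [0,1)$, and these form a chain. By Lemma \ref{Finite} and right-continuity, $\mathbf{V}^t$ takes finitely many values on $[0,1)$. So there are finitely many jumping numbers modulo $\ZZ$. If $t$ is one, then so is $pt$ by (iii). Thus $p^a t \equiv p^b t \bmod \ZZ$ for some $a \neq b$, and $t$ is rational.
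\end{proof}

Formula \eqref{formula} commutes with localization, so the filtration is defined on any $F$-finite noetherian scheme.

Following \cite{Blickle} and \cite{St1}, an $F$-pure module is \emph{$F$-regular} if no proper $\kappa$-submodule agrees with it at all generic points of its support. It is \emph{non-degenerate} if $\fa$ contains an $M$-regular element.

\begin{Prop}
\label{TestComparison}
If $M$ is $F$-regular and non-degenerate, then $V^t M = \tau(M, \fa^t)$ for all $t \geq 0$.
\end{Prop}
\begin{proof}
Let $c \in \fa$ be $M$-regular. After inverting $c$ the algebra $\bigoplus_e \kappa^e \fa^{\lceil t(p^e-1)\rceil}$ is generated by $\kappa$. So the $F$-pure part $M'$ of $M$ for this algebra contains $c^b M$ for some $b$, and $c$ is a test element. By \cite[Theorem 3.11]{Blickle},
\[ \tau(M,\fa^t) = \sum_{e \geq 1} \kappa^e(\fa^{\lceil t(p^e-1)\rceil} c^d M') \quad \text{for every } d \geq 1. \]
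Taking $d > t$ shows $\tau(M,\fa^t) \subseteq V^t M$. Conversely, $M = \sum_{l \geq 1} \kappa^l(c^{b+d}M)$ by $F$-regularity. For $n > tp^e$ this gives
\[ \kappa^e(\fa^n M) \subseteq \sum_{l \geq 1} \kappa^{e+l}(\fa^{np^l} c^{d} M') \subseteq \tau(M, \fa^t). \qedhere \]
\end{proof}

\section{The associated graded Cartier module}
\label{SectionGr}
For any $\kappa$-module $M$ we put $V^t M = V^t \underline{M}$, and we write $V^{t-}$ for $V^{t-\eps}$ with $\eps > 0$ small.

\begin{Def}
We set $Gr^t M = V^{t-}M/V^t M$ and $Gr M = \bigoplus_{t \geq 0} Gr^t M$. This is a graded module over $\gr_\fa R$. We endow it with the operator given by the maps $Gr^{pt}M \to Gr^t M$ induced by $\kappa$.
\end{Def}

We write $\fa\, Gr^{t-1}M$ for the image of $\fa/\fa^2 \otimes Gr^{t-1}M$ in $Gr^t M$. The summand $Gr^0 M = \underline{M}/V^0 M$ is a $\kappa$-module on $Z$. It vanishes in the situation of Proposition \ref{TestComparison}.

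\begin{Theo}
\label{GrFunctor}
$Gr M$ is an $F$-pure $\kappa$-module on $C$. The assignment $M \mapsto Gr M$ is a functor which preserves nil-isomorphisms. It therefore induces a functor from $\kappa$-crystals on $X$ to $\kappa$-crystals on $C$.
\end{Theo}
\begin{proof}
By Theorem \ref{Existence}, $Gr M$ is generated by the finitely many non-zero $Gr^t M$ with $t \leq r$. The operator is $p^{-1}$-linear, as one checks on homogeneous elements, and it is surjective by axiom (iii).

A morphism $\varphi\colon M \to M'$ respects the filtrations by \eqref{formula}. Suppose that it is a nil-isomorphism. Then $\varphi(\underline{M}) = \underline{M'}$, so $\varphi(V^t M) = V^t M'$ for all $t$. Hence $Gr^t \varphi$ is surjective, and its kernel is the image of $\ker \varphi \cap V^{t-}M$. A power of $\kappa$ that kills $\ker\varphi$ therefore kills the kernel of $Gr\, \varphi$.
\end{proof}

\section{Functorial properties}
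\label{SectionFunctorial}
For a morphism $g\colon Y \to X$ we filter modules on $Y$ along $\fa \mathcal{O}_Y$. The normal cone of this ideal is a closed subscheme of $C \times_X Y$, with equality if $g$ is flat.

If $R \to S$ is essentially smooth, then the twisted inverse image of $M$ is, up to shift, $\omega_{S/R} \otimes_R M$. Its operator is obtained by base change if $S$ is essentially \'etale. It is $\kappa \otimes \mathrm{C}$ if $S = R[y]$, where $\mathrm{C}$ is the Cartier operator on differential forms (see \cite{St2}).

\begin{Prop}
\label{Smooth}
If $R \to S$ is essentially smooth, then $Gr(\omega_{S/R} \otimes_R M) = \omega_{S/R} \otimes_R Gr M$ as $\kappa$-modules.
\end{Prop}
\begin{proof}
In the two cases just described a surjective $p^{-1}$-linear map induces a surjective one. Locally $R \to S$ is a composition of such maps. Hence the pullback commutes with $M \mapsto \underline{M}$, and $\omega_{S/R} \otimes V^t M$ satisfies axiom (iii). The other axioms are clear. We conclude by uniqueness and flatness.
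\end{proof}

\begin{Theo}
\label{Proper}
Let $g\colon Y \to X$ be proper with fibers of dimension at most $d$, and let $M$ be a $\kappa$-module on $Y$. Then there is a natural nil-isomorphism
\[ H^d(Y, Gr M) \longrightarrow Gr\, H^d(Y, M) \]
of $\kappa$-modules on $C$. It is an isomorphism if $g$ is finite.
\end{Theo}
\begin{proof}
By Theorem \ref{GrFunctor} we may assume that $M$ is $F$-pure. The functor $H^d(Y,-)$ is right exact on quasi-coherent sheaves. Put $W = H^d(Y,M)$ and $W^t = H^d(Y, V^t M)$. The maps $\kappa\colon W^{pt} \to W^t$ are surjective, and so are the maps $(f_1, \ldots, f_r)\colon (W^{t-1})^r \to W^t$ for $t \geq r$. By uniqueness, the images of the $W^t$ in $W$ form the $V$-filtration of $W$. We obtain surjections
\[ H^d(Y, Gr^t M) = \coker(W^t \to W^{t-}) \longrightarrow Gr^t W. \]
Every element of the kernel is represented by some $x \in W^{t-}$ that maps to zero in $W$. If $g$ is finite, then $x = 0$.

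In general, $\bigoplus_{n \in \ZZ} W^{t+n}s^{-n}$ is a finitely generated $T$-module on which $s$ acts by the transition maps. Its $s$-power torsion is killed by some $s^c$. Up to shift only finitely many such modules occur, so one $c$ works for all $t$. Hence $x$ already maps to zero in $W^{(t-c)-}$.

Let the jumping numbers of $M$ lie in $\frac1N\ZZ$, choose $e$ with $p^e > cN$, and put $t' = t/p^e$. If $t' \notin \frac1N\ZZ$, then $Gr^{t'}M = 0$. If $t' \in \frac1N\ZZ$, then $W^{t'-} \to W^{(t' - c/p^e)-}$ is the identity, so $\kappa^e x = 0$. Thus $\kappa^e$ kills the kernel.
\end{proof}

\begin{Bsp}
\label{Elliptic}
The theorem fails for $H^{d-1}$. Let $R$ be the local ring of a smooth curve over $\overline{\mathbb{F}}_p$ at a closed point, with maximal ideal $\fa = (f)$. Let $E \to X$ be an elliptic curve with ordinary generic fiber and supersingular special fiber $E_0$. By Proposition \ref{Transversal} below, $Gr\, \omega_E = \omega_{E_0} \boxtimes \omega_{\mathbb{A}^1}$. Since $E_0$ is supersingular, the operator on $H^0(E, Gr\, \omega_E)$ is zero. On the other hand, $H^0(E, \omega_E)$ is free of rank one with non-zero operator. So $Gr\, H^0(E,\omega_E)$ is non-zero and $F$-pure, and the two crystals differ. For general $d \geq 1$ take $E \times \mathbb{P}^{d-1}$.
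\end{Bsp}

\section{Restriction to $V(\fa)$}
\label{SectionRestriction}
In this section we recover $i^! M$ from $Gr M$ as far as this is possible. Let $\widetilde{X}$ be the blow-up of $\fa$, and let $\widetilde{M}$ be the coherent sheaf on $\widetilde{X}$ defined by the graded module $\bigoplus_{n \geq 0} V^n M$. The maps $\kappa\colon V^{pn}M \to V^n M$ make it a $\kappa$-module.

\begin{Theo}
\label{Restriction}
For every $\kappa$-module $M$ there are natural maps of crystals
\[ \rho^j\colon R^j i^! M \longrightarrow R^j o^! Gr M. \]
The map $\rho^r$ is an isomorphism, and its target is $Gr^r M/\fa\, Gr^{r-1}M$ with the operator $\kappa (f_1 \cdots f_r)^{p-1}$. All $\rho^j$ are isomorphisms if and only if $V^0 M \to H^0(\widetilde{X}, \widetilde{M})$ is a nil-isomorphism and $H^j(\widetilde{X}, \widetilde{M})$ is nilpotent for $j > 0$.
\end{Theo}
\begin{proof}
We may assume that $M$ is $F$-pure. Let $K_+ \subseteq K_- \subseteq K(f;M)$ be the subcomplexes whose terms indexed by $I$ are $V^{|I|}$ and $V^{|I|-}$, respectively. By the axioms these terms are stable under $\kappa f_I^{p-1}$. For $e \gg 0$ we have
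\[ (\kappa f_I^{p-1})^e M = \kappa^e(f_I^{p^e-1}M) \subseteq V^{(|I| - |I|/p^e)-} = V^{|I|-}. \]
So $K_-$ also computes $i^! M$.

The classes $\bar f_j \in \fa/\fa^2$ generate the ideal of the vertex, so $K(\bar f; Gr M)$ computes $o^! Gr M$. Give weight $t - |I|$ to the summand $Gr^t M$ of the term indexed by $I$. The differential preserves weights and the operators divide them by $p$. The cohomology is finitely generated over $R/\fa$, so it involves only finitely many weights. Its part of non-zero weight is therefore nilpotent. The part of weight zero of the complex is $K_-/K_+$.

We define $\rho^j$ by the projection $K_- \to K_-/K_+$. Since $H^r(K_+) = V^r/\fa V^{r-1} = 0$, the claims about $\rho^r$ follow. All $\rho^j$ are isomorphisms if and only if $K_+$ has nilpotent cohomology.

It remains to compute $K_+$. For $I \neq \emptyset$ the sections of $\widetilde{M}$ on the chart $D_+(f_I)$ are the colimit of the modules $(V^{n|I|}, \kappa f_I^{n(p-1)})$, $n \geq 1$, under multiplication by $f_I$. The operator kills the kernel of each transition map. It also kills the cokernel, because
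\[ \kappa\big(f_I^{(n+1)(p-1)} V^{(n+1)|I|}\big) = f_I\, \kappa\big(f_I^{(n+1)(p-1)-p}\, V^{(n+1)|I|}\big) \subseteq f_I V^{n|I|}. \]
Thus $K_+$ agrees up to local nilpotence with the \v{C}ech complex of $\widetilde{M}$, augmented by $V^0 M$. Both have coherent cohomology, and the last claim follows.
\end{proof}

For $r = 1$ and $M$ as in Proposition \ref{TestComparison} this gives $Gr^1 M \cong i^! M[1]$. We next determine when the whole filtration is as simple as possible.

\begin{Prop}
\label{Transversal}
For an $F$-pure $\kappa$-module $M$ the following are equivalent.
\begin{enumerate}[(a)]
\item $M/\fa M$ is $F$-pure with respect to $\kappa(f_1 \cdots f_r)^{p-1}$.
\item $V^t M = \fa^{\lfloor t \rfloor - r + 1}M$ for all $t$.
\end{enumerate}
They hold if $R$ and $R/\fa$ are regular, $f_1, \ldots, f_r$ is a regular sequence, and $M$ is the minimal module of a locally constant crystal. If they hold and $f_1, \ldots, f_r$ is regular on $R$ and on $M$, then $Gr M \cong \pi^! i^! M$.
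\end{Prop}
\begin{proof}
Put $h = (f_1 \cdots f_r)^{p-1}$. If (b) holds, then $M = \kappa(V^{pr-}) = \kappa(\fa^{r(p-1)}M)$. This gives (a), since $\fa^{r(p-1)} \subseteq (h) + \fa^{[p]}$.

Assume (a). It suffices to prove (b) after localizing at a prime containing $\fa$, and there $\kappa(hM) = M$ by Nakayama's lemma. We must check axiom (iii) for the filtration in (b). Let $b = \lfloor t \rfloor - r + 1$ and $b' = \lfloor pt \rfloor - r + 1$. Comparing monomials in the $f_j$ shows
\[ h\,(\fa^b)^{[p]} \subseteq \fa^{b'} \subseteq (\fa^b)^{[p]}. \]
Hence $\kappa(\fa^{b'}M) = \fa^b M$.

For the minimal module of a locally constant crystal the adjoint $M \to \Hom_R(F_\ast R, M)$ of $\kappa$ is bijective (see \cite[Section 7]{St1}). Under the regularity assumptions $h$ is part of a basis of $F_\ast R$ at every point of $Z$. So $m \mapsto \kappa(hm)$ is surjective there, which is (a).

For the last claim, (b) identifies $Gr M$ with the polynomial module $(M/\fa M)[\bar f_1, \ldots, \bar f_r]$, where $m\bar f^\alpha$ has degree $|\alpha| + r$. Write $\alpha = p\beta + \gamma$ with $0 \leq \gamma_j < p$. Then $\kappa(f^\alpha m) = f^\beta \kappa(f^\gamma m)$ lies in $V^{(|\beta| + r)-}$. Its class in degree $(|\alpha| + r)/p$ vanishes unless all $\gamma_j$ equal $p-1$, and then it is $\kappa(hm)\bar f^\beta$. Thus $Gr M = R^r i^! M \boxtimes \omega_{\mathbb{A}^r} = \pi^! i^! M$.
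\end{proof}

In characteristic zero the specialization of a sheaf has the same restriction to $Z$ as the sheaf itself. The corresponding statement for $Gr$ fails even for the constant sheaf and a complete intersection.

\begin{Bsp}
\label{Counter}
Let $M = R = \mathbb{F}_2[x,y,z]$ with the Cartier operator. It sends $x^{2a+1}y^{2b+1}z^{2c+1}$ to $x^a y^b z^c$ and all other monomials to zero. Let
\[ f = z^2 + xyz + x^2 y + xy^2, \qquad \fa = (f, x^6, y^6), \qquad \fm = (x,y,z). \]
The generators of $\fa$ form a regular sequence, so $R^1 i^! M = 0$. We claim that $R^1 o^! Gr M \neq 0$.

For $h \neq 0$ let $v(h) = \sup\{t \mid h \in V^t\}$, a non-negative real number. The axioms give $v(\kappa h) \geq v(h)/2$ and $v(fh) \geq v(h) + 1$. Since $x^{2^e}, y^{2^e} \in \fa^{\lfloor 2^e/6 \rfloor}$, it follows from \eqref{formula} and \eqref{increase} that multiplication by $x$ or $y$ raises $v$ by at least $\frac16$. Now
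\[ \kappa(f) = 1, \qquad \kappa(fxyz) = z, \qquad \kappa(fxz) = x, \qquad \kappa(fyz) = y. \]
These give in turn $v(1) \geq 1$, $v(z) \geq \frac43$ and $v(x), v(y) \geq \frac54$. Hence $v(x^6), v(y^6) \geq \frac{25}{12}$. In particular $1 \in V^{1-}$ and $x^6, y^6 \in V^2$.

Next we show $\fa^q \subseteq \fm^{[q]}$ for all $q = 2^e$, which implies $V^1 \subseteq \fm$. From $\fm f \subseteq \fm^{[2]}$ we get $\fm f^{q-1} \subseteq \fm^{[q]}$ by induction. Clearly $f^q \in \fm^{[q]}$. For $1 \leq j \leq q$ let $q'$ be the least power of $2$ with $q' \geq j$. Then $6j > 3q'$, so
\[ f^{q-j}\fm^{6j} \subseteq f^{q - q'}\fm^{[q']} = (\fm f^{q/q' - 1})^{[q']} \subseteq \fm^{[q]}. \]

Thus $1$ has a non-zero class $m \in Gr^1 M$, which is killed by the classes of $x^6$ and $y^6$. So $(m,0,0)$ is a $1$-cocycle of $K_-/K_+$. It is not a coboundary because $Gr^0 M = 0$, and it is fixed by the operator because $\kappa(f) = 1$. This proves the claim.
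\end{Bsp}

\section{The connection to perverse sheaves}
\label{SectionPerverse}
We first recall the duality between crystals and perverse sheaves, in a form that lets us work with non-constructible sheaves.

Fix a dualizing complex on $X$ together with an isomorphism to its twisted inverse image under $F$ (see \cite{Baudin} for existence). On schemes essentially of finite type over $X$ we use its twisted inverse image. Let $\mathcal{K}$ be the associated residual complex. The module $\mathcal{K}^j$ is the direct sum of the injective hulls of the residue fields at the points $x$ with $\delta(x) = -j$, where $\delta$ is a dimension function.

Gabber \cite{Gabber} defines a $t$-structure on the bounded below derived category of all \'etale $\mathbb{F}_p$-sheaves. A complex lies in ${}^p\!D^{\leq 0}$ if its stalk at each $x$ lies in degrees $\leq -\delta(x)$. It lies in ${}^p\!D^{\geq 0}$ if its local cohomology at the closed point of each $\Spec \mathcal{O}^{sh}_{X,x}$ lies in degrees $\geq -\delta(x)$. We call the objects of the heart \emph{perverse}, whether or not they are constructible. Stalks and local cohomology commute with filtered colimits of uniformly bounded complexes, and hence so does perverse cohomology $\pH^j$.

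For a finitely generated $R$-module $E$ let $DE$ be the complex of \'etale sheaves associated with the complex of quasi-coherent sheaves $\Hom_R(E, \mathcal{K})$. Its stalk at $x$ lies in degrees $\leq -\delta(x)$, and its local cohomology at $x$ lies in degree $-\delta(x)$. Thus $D$ is an exact contravariant functor to perverse sheaves, and $DE \neq 0$ for $E \neq 0$. Duality for the Frobenius gives $D(F_\ast E) = DE$ as complexes of \'etale sheaves. So a $p^{-1}$-linear map $\varphi\colon E \to E'$ also induces a map $\varphi^\vee\colon DE' \to DE$. For a $\kappa$-module $M$ put
\[ \Sol M = \Cone(1 - \kappa^\vee\colon DM \to DM)[-1]. \]

We use the following result of Baudin \cite{Baudin}, which builds on \cite{BP}, \cite{EK} and \cite{Schedlmeier}; see also \cite{BBLSZ}. The functor $\Sol$ induces an anti-equivalence between the bounded derived category of $\kappa$-crystals and $D^b_c(X_{\acute{e}t}, \mathbb{F}_p)$. It identifies crystals with constructible perverse sheaves, commutes with proper pushforward, and satisfies
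\begin{equation}\label{pullback}
\Sol \circ\, g^! \cong g^\ast \circ \Sol.
\end{equation}
We need \eqref{pullback} only for essentially smooth morphisms, finite flat morphisms and closed immersions.

\begin{Theo}
\label{Ramification}
Let $M$ be an $F$-pure $\kappa$-module and $\cF = \Sol M$. For $t > 0$ let $B^t$ be the kernel of $\kappa\colon F_\ast Gr^t M \to Gr^{t/p}M$.
\begin{enumerate}[(a)]
\item $\pH^j(i^!\cF) = 0$ for $j \neq 0, 1$, and $\pH^0(i^!\cF) = \Sol(Gr^0 M)$.
\item $\pH^1(i^!\cF)$ has an exhaustive increasing filtration $(\mathrm{fil}_t)_{t \geq 0}$ by perverse subsheaves. It has $\mathrm{fil}_0 = 0$, it changes only at jumping numbers of $M$, and
\[ \mathrm{fil}_t/\mathrm{fil}_{t-} \cong D(B^t). \]
\end{enumerate}
\end{Theo}
\begin{proof}
The \'etale local cohomology of a quasi-coherent sheaf is its usual local cohomology. Each $\Hom_R(M, \mathcal{K}^j)$ is a direct sum of modules that are $\fa$-power torsion or on which some element of $\fa$ acts invertibly. So it is acyclic for $H^0_\fa$. As the $V^t$ are cofinal with the $\fa^n M$, we obtain
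\[ i^! DM = \colim_t D(M/V^t). \]
For $t \geq 0$ both the identity and $\kappa$ induce maps $M/V^t \to M/V^{t/p}$. Hence $i^!\cF$ is the increasing union of the complexes
\[ A_t = \Cone\big(1 - \kappa^\vee\colon D(M/V^{t/p}) \to D(M/V^t)\big)[-1]. \]
They change only at a discrete set of values of $t$. The complex $A_0 = \Sol(Gr^0 M)$ is perverse.

Let $t > 0$. Then $t/p < t$, so the map $1$ sends $D(M/V^{t/p})$ into $D(M/V^{t-})$. Consequently
\[ A_t/A_{t-} = \Cone\big(-\kappa^\vee\colon D(Gr^{t/p}M) \to D(Gr^t M)\big)[-1]. \]
By axiom (iii) the sequence $0 \to B^t \to F_\ast Gr^t M \to Gr^{t/p}M \to 0$ is exact. So $A_t/A_{t-} \cong D(B^t)[-1]$, which lies in perverse degree $1$.

By induction $A_t$ lies in perverse degrees $0$ and $1$, we have $\pH^0(A_t) = A_0$, and the sequences
\[ 0 \to \pH^1(A_{t-}) \to \pH^1(A_t) \to D(B^t) \to 0 \]
are exact. Put $\mathrm{fil}_t = \pH^1(A_t)$ and pass to the colimit.
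\end{proof}

\begin{Ko}
The positive jumping numbers of $M$ are exactly the numbers $p^e t$, where $e \geq 0$ and $\mathrm{fil}_t \neq \mathrm{fil}_{t-}$.
\end{Ko}
\begin{proof}
If $B^t \neq 0$, then $t$ is a jumping number, and so are all $p^e t$. Conversely, let $t > 0$ be a jumping number and choose $e$ maximal such that $t' = t/p^e$ is one. Then $B^{t'} = F_\ast Gr^{t'}M \neq 0$.
\end{proof}

\begin{Bsp}
Let $Z$ be a smooth divisor on a smooth variety, $j\colon X \setminus Z \to X$ the inclusion, and $M = \omega_X$. Up to shift, $\pH^1(i^!\cF)$ is $R^1 j_\ast \mathbb{F}_p$. The subsheaf $\mathrm{fil}_t$ consists of the Artin--Schreier classes of functions with a pole of order at most $t$.
\end{Bsp}

The following consequence is what we need for nearby cycles.

\begin{Ko}
\label{Lowest}
Let $\fa = (f)$, let $j\colon X \setminus Z \to X$ be the inclusion, and let $\cN$ be an $F$-pure $\kappa$-module with $f$ regular on $\cN$ and $V^0\cN = \cN$. Put $\cG = \Sol \cN$. Then $i^\ast Rj_\ast j^\ast \cG$ lies in perverse degrees $-1$ and $0$, and adjunction induces an isomorphism
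\[ \Sol(f^{-1}\cN/\cN) = i^\ast\cG[-1] \longrightarrow \pH^{-1}(i^\ast Rj_\ast j^\ast \cG). \]
\end{Ko}
\begin{proof}
Consider the triangle $i^!\cG \to i^\ast\cG \to i^\ast Rj_\ast j^\ast\cG$. Its first term lies in perverse degree $1$ by Theorem \ref{Ramification}. Its second term is $\Sol(f^{-1}\cN/\cN)[1]$ by \eqref{divisor} and \eqref{pullback}.
\end{proof}

\section{Specialization and nearby cycles}
\label{SectionSp}
In this section $R$ contains an algebraically closed field $k$. We fix a $\kappa$-module $M$, which we may assume to be $F$-pure, and put $\cF = \Sol M$. Let $N$ be the least common denominator of the jumping numbers of $M$.

The morphism $\Spec T \to \Spec k[s]$ is the deformation to the normal cone. Its fiber over $s = 0$ is $C$, and the complement of this fiber is $X \times \mathbb{G}_m$. By definition, $\Sp \cF$ is the complex of nearby cycles \cite[Expos\'e XIII]{SGA7} of the pullback of $\cF$ to $X \times \mathbb{G}_m$.

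Explicitly, extend the $s$-adic valuation to an algebraic closure of $k(s)$, and let $G$ be its inertia group. For a finite subextension $L$ let $\mathcal{O}_L$ be the valuation ring and $\mathcal{X}_L = \Spec(T \otimes_{k[s]} \mathcal{O}_L)$. Let $i_L\colon C \to \mathcal{X}_L$ be the special fiber, $j_L\colon X \otimes_k L \to \mathcal{X}_L$ the generic fiber, and $\cF_L$ the pullback of $\cF$ to the latter. Then
\[ \Sp\cF = \colim_L i_L^\ast Rj_{L\ast}\cF_L. \]
Allowing inseparable $L$ does not change the colimit, since universal homeomorphisms do not change the \'etale site.

\begin{Theo}
\label{Specialization}
The complex $\Sp\cF$ lies in perverse degrees $0$ and $1$, and there is a natural isomorphism
\[ \pH^0(\Sp\cF) \cong \Sol(Gr M). \]
It is $G$-equivariant if $\sigma \in G$ acts on $Gr^t M$ by the scalar $\sigma(s^{-t})/s^{-t}$. In particular, $\pH^0(\Sp\cF)$ is constructible, and the image of $G$ in its automorphism group is cyclic of order the prime-to-$p$ part of $N$.
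\end{Theo}
\begin{proof}
Put $w = s^{1/N}$ and $L_0 = k(w)$. Let $L \supseteq L_0$ have uniformizer $u$ and ramification index $n$ over $k(s)$. The module $M \otimes_k \Omega^1_{L/k}$ carries the operator $\kappa' = \kappa \otimes \mathrm{C}$, and it corresponds to $\cF_L[1]$ by \eqref{pullback}. Inside it consider
\[ \cN_L = \sum_{t \in \frac1N\ZZ} V^{t-}M \otimes_k s^{-t}\mathcal{O}_L\, du = \sum_{m \in \ZZ} V^{\frac{m}{n}-}M \otimes_k u^{-m}\mathcal{O}_L\, du. \]
The two sums agree because $V^{t-}$ does not change when $t$ is rounded up to $\frac1N\ZZ$. By Theorem \ref{Existence}, $\cN_L$ is a coherent module on $\mathcal{X}_L$, generated by the terms with $0 \leq t \leq r$. It has no $u$-torsion, and $\cN_L[1/u] = M \otimes_k \Omega^1_{L/k}$.

We claim that $\kappa'(u^b \cN_L) = \cN_L$ for $b = 0, 1$. We have $\mathrm{C}(u^a\mathcal{O}_L\, du) = u^{\lfloor a/p\rfloor}\mathcal{O}_L\, du$. With $m' = \lceil m/p \rceil$, axiom (iii) therefore gives
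\[ \kappa'\big(V^{\frac{m}{n}-}M \otimes u^{b-m}\mathcal{O}_L\, du\big) = V^{\frac{m'}{n}-}M \otimes u^{\lfloor (b-m)/p\rfloor}\mathcal{O}_L\, du. \]
The exponent $\lfloor (b-m)/p \rfloor$ is at least $-m'$, with equality if $p \mid m$. This proves the claim. So $\cN_L$ is an $F$-pure $\kappa$-module with $V^0\cN_L = \cN_L$ along $(u)$, and Corollary \ref{Lowest} applies to it.

For $L = L_0$ the module $w^{-1}\cN_{L_0}$ is a localization of $\bigoplus_{t \in \frac1N\ZZ} V^{t-}M\, s^{-t}\frac{dw}{w}$. Its submodule $\cN_{L_0}$ is given by the same formula with $V^t$ in place of $V^{t-}$. Now $\mathrm{C}(w^a\frac{dw}{w})$ equals $w^{a/p}\frac{dw}{w}$ if $p \mid a$ and vanishes otherwise. Hence
\begin{equation}\label{special}
w^{-1}\cN_{L_0}/\cN_{L_0} = \bigoplus_t Gr^t M\, s^{-t}\tfrac{dw}{w} \cong Gr M
\end{equation}
as $\kappa$-modules on $C$, with the stated action of $G$. Put $\cG = \Sol(\cN_{L_0})[-1]$. This complex extends $\cF_{L_0}$, and its restriction to $C$ is $\Sol(Gr M)$.

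For general $L$ the map $g\colon \mathcal{X}_L \to \mathcal{X}_{L_0}$ is a localization of a finite flat map. Duality for curves identifies $\mathcal{O}_L\,du$ with the twisted inverse image of $\mathcal{O}_{L_0}\,dw$, compatibly with the Cartier operators. By flatness and the first formula for $\cN_L$ we get $\cN_L = g^!\cN_{L_0}$. So $\Sol(\cN_L)[-1] = g^\ast\cG$ by \eqref{pullback}. Corollary \ref{Lowest} now shows that $i_L^\ast Rj_{L\ast}\cF_L$ lies in perverse degrees $0$ and $1$, and that the adjunction map
\[ \cG|_C = i_L^\ast g^\ast \cG \longrightarrow i_L^\ast Rj_{L\ast}\cF_L \]
is an isomorphism on $\pH^0$. These maps are compatible with enlarging $L$ and with the action of $G$. Passing to the colimit proves the first two assertions.

Finally, an endomorphism of the $F$-pure module $Gr M$ that vanishes as a map of crystals is zero, because its image is both $F$-pure and nilpotent. So $\sigma$ acts trivially if and only if it fixes $s^t$ for every jumping number $t$, that is, if and only if it fixes $w$.
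\end{proof}

We now return to the setting of \cite{St1}. Let $\fa = (f)$ with $f$ regular on $M$. For $t \in (0,1] \cap \ZZ_{(p)}$ let $t' \in (0,1]$ be congruent to $pt$ modulo $\ZZ$. The maps $\kappa f^{pt - t'}\colon Gr^{t'}M \to Gr^t M$ make
\[ \psi(M) = \bigoplus_{t \in (0,1] \cap \ZZ_{(p)}} Gr^t M \]
a $\kappa$-module on $Z$. If $t(p^e - 1) \in \ZZ$, then the $e$th power of its operator acts on $Gr^t M$ as $\kappa^e f^{t(p^e-1)}$. This is the structure used in \cite{St1} for $e = 1$ and in \cite{St3} in general.

Let $j\colon U = X \setminus Z \to X$ be the inclusion. For $n$ prime to $p$ let $q_n\colon U_n \to U$ be the \'etale cover $y^n = f$. The tame nearby cycles of $\cF$ are
\[ R\Psi^{tame}\cF = \colim_n i^\ast Rj_\ast q_{n\ast}q_n^\ast j^\ast\cF. \]

\begin{Theo}
\label{Tame}
The complex $R\Psi^{tame}\cF$ lies in perverse degrees $-1$ and $0$, and
\[ \pH^{-1}(R\Psi^{tame}\cF) \cong \Sol \psi(M). \]
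This is equivariant if an element $\sigma$ of tame inertia acts on $Gr^t M$ by $\sigma(f^{-t})/f^{-t}$. In particular, $Gr^1 M$ corresponds to the unipotent part.
\end{Theo}
\begin{proof}
The sheaf $q_{n\ast}q_n^\ast j^\ast\cF$ corresponds to $M_f[y]/(y^n - f)$, with the operator determined by $\kappa(my^{pa}) = \kappa(m)y^a$. Consider its $R$-submodule
\[ \cN_n = \bigoplus_{a=1}^n V^{a/n}M\, y^{-a}. \]
Since $V^{t+1} = fV^t$ for $t \geq 0$, the summand $V^{a/n}M\, y^{-a}$ depends only on the class of $a \geq 0$ modulo $n$. Choosing large representatives divisible by $p^e$, we find for $b \in \{-1,0,1\}$ and $p^e \geq n$ that
\[ \kappa^e(f^b\cN_n) = \bigoplus_{a=1}^n V^{a/n + b/p^e}M\, y^{-a}. \]
In the same way $\kappa \cN_n = \cN_n$. The case $b = 1$ shows that $V^0\cN_n = \cN_n$. The case $b = -1$ shows that the $F$-pure part of $f^{-1}\cN_n/\cN_n$ is $\bigoplus_{a=1}^n Gr^{a/n}M\, y^{-a}$. This is $\psi(M)$ once $n$ is divisible by the prime-to-$p$ part of $N$.

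By Corollary \ref{Lowest}, the $n$th term of the colimit lies in perverse degrees $-1$ and $0$, and for such $n$ its $\pH^{-1}$ is $\Sol\psi(M)$. For $n \mid n'$ the transition map is dual to the trace $\cN_{n'} \to \cN_n$, which is $n'/n$ times the projection onto a direct summand. So the transition maps on $\pH^{-1}$ are eventually isomorphisms. The action of inertia is read off from its action on $y^{-a}$.
\end{proof}

\begin{Bem}
By proper base change, $\Sp$ commutes with proper pushforward in all degrees. The failure of this property for $Gr$ in Example \ref{Elliptic} is therefore caused by the only other perverse cohomology sheaf, $\pH^1(\Sp\cF)$. By the proof of Theorem \ref{Specialization}, that sheaf is the colimit of the sheaves $\pH^1(i_L^!\Sol\cN_L)$, each of which is described by Theorem \ref{Ramification}.
\end{Bem}

\begin{thebibliography}{99}
\bibitem{AS} R.~Ajit and H.~Simper, \emph{Test modules for the extended Rees algebra}, preprint (2025).
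\bibitem{Baudin} J.~Baudin, \emph{Duality between Cartier crystals and perverse $\mathbb{F}_p$-sheaves, and application to generic vanishing}, arXiv:2306.05378.
\bibitem{BBLSZ} B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K.~Singh, and W.~Zhang, \emph{Applications of perverse sheaves in commutative algebra}, arXiv:2308.03155.
\bibitem{Blickle} M.~Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps}, J. Algebraic Geom. \textbf{22} (2013), 49--83.
\bibitem{BB1} M.~Blickle and G.~B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. \textbf{661} (2011), 85--123.
\bibitem{BB2} M.~Blickle and G.~B\"ockle, \emph{Cartier crystals}, arXiv:1309.1035.
\bibitem{BS} M.~Blickle and A.~St\"abler, \emph{Functorial test modules}, arXiv:1605.09517.
\bibitem{BP} G.~B\"ockle and R.~Pink, \emph{Cohomological theory of crystals over function fields}, EMS Tracts in Mathematics, vol.~9, 2009.
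\bibitem{Brylinski} J.-L.~Brylinski, \emph{Th\'eorie du corps de classes de Kato et rev\^etements ab\'eliens de surfaces}, Ann. Inst. Fourier \textbf{33} (1983), 23--38.
\bibitem{BMS} N.~Budur, M.~Musta\c{t}\u{a}, and M.~Saito, \emph{Bernstein--Sato polynomials of arbitrary varieties}, Compos. Math. \textbf{142} (2006), 779--797.
\bibitem{CRS} J.~Carvajal-Rojas and A.~St\"abler, \emph{Pulling back Cartier structures along regular maps}, arXiv:2604.18568.
\bibitem{Cass} R.~Cass, \emph{Central elements in affine mod $p$ Hecke algebras via perverse $\mathbb{F}_p$-sheaves}, Compos. Math. \textbf{157} (2021).
\bibitem{CD} Q.~Chen and B.~Dirks, \emph{On $V$-filtration, Hodge filtration and Fourier transform}, Selecta Math. \textbf{29} (2023).
\bibitem{SGA7} P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II (SGA 7 II)}, Lecture Notes in Mathematics, vol.~340, Springer, 1973.
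\bibitem{EK} M.~Emerton and M.~Kisin, \emph{The Riemann--Hilbert correspondence for unit $F$-crystals}, Ast\'erisque \textbf{293} (2004).
\bibitem{Gabber} O.~Gabber, \emph{Notes on some $t$-structures}, Geometric aspects of Dwork theory, de Gruyter, 2004, pp.~711--734.
\bibitem{Kato} K.~Kato, \emph{Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. \textbf{83} (1989), 101--131.
\bibitem{QG} E.~Quinlan-Gallego, \emph{Bernstein--Sato theory for arbitrary ideals in positive characteristic}, Trans. Amer. Math. Soc. \textbf{374} (2021).
\bibitem{Schedlmeier} T.~Schedlmeier, \emph{Cartier crystals and perverse constructible \'etale $p$-torsion sheaves}, arXiv:1603.07696.
\bibitem{ST} K.~Schwede and K.~Tucker, \emph{Test ideals of non-principal ideals: computations, jumping numbers, alterations and division theorems}, J. Math. Pures Appl. \textbf{102} (2014), 891--929.
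\bibitem{St1} A.~St\"abler, \emph{$V$-filtrations in positive characteristic and test modules}, Trans. Amer. Math. Soc. \textbf{368} (2016), arXiv:1310.8549.
\bibitem{St2} A.~St\"abler, \emph{Test module filtrations for unit $F$-modules}, arXiv:1507.00944.
\bibitem{St3} A.~St\"abler, \emph{The associated graded module of the test module filtration}, arXiv:1703.07391.
\bibitem{Stadnik} T.~Stadnik, \emph{The $V$-filtration for tame unit $F$-crystals}, Selecta Math. \textbf{20} (2014).
\bibitem{Takeuchi} D.~Takeuchi, \emph{Bernstein--Sato theory for $\mathcal{D}$-modules in positive characteristic}, arXiv:2604.14584.
\bibitem{Verdier} J.-L.~Verdier, \emph{Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee}, Ast\'erisque \textbf{101--102} (1983), 332--364.
\end{thebibliography}
\end{document}
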